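\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\oF}{\overline{\mathbf{F}}}
\newcommand{\ee}{\mathbf{e}}
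\newcommand{\nsH}{\check{H}}
\newcommand{\bil}[2]{\langle #1,#2\rangle}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Density of twin groups in Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The twin group $TW_n$ maps to the Iwahori--Hecke algebra $H_n(q)$, and so
acts on all of its modules. We determine the Zariski closure of its image in
$H_n(q)$ for every $n\ge5$ and every nonzero complex $q$ with $q^3\ne1$ and
$q^4\ne1$, whether or not $H_n(q)$ is semisimple. On the simple modules its
identity component is an explicit product of orthogonal and special linear
groups. We deduce Schur--Weyl dualities for tensor powers of Hecke algebra
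modules. We also classify the simple modules of the nonstandard Hecke algebra
of Mulmuley and Sohoni, solving a problem posed by Blasiak.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Let $H_n=H_n(q)$ be the Iwahori--Hecke algebra of the symmetric group
$\mathfrak{S}_n$ over $\C$, with generators $T_1,\dots,T_{n-1}$. The $T_i$
generate a quotient of the braid group. If $q\ne-1$, shifting and rescaling
$T_i$ turns it into an involution $S_i$. The $S_i$ generate a quotient of the
twin group
\[
TW_n=\langle t_1,\dots,t_{n-1}\mid t_i^2=1,\ t_it_j=t_jt_i
\text{ if }|i-j|>1\rangle .
\]
Thus $TW_n$ acts on every tensor product of $H_n$-modules, by an action which
at $q=1$ is the diagonal action of $\mathfrak{S}_n$. The decomposition of all
these tensor products is governed by one algebraic group, the Zariski closure
$G_n$ of the image of $TW_n$ in $H_n^\times$.

Doty and Giaquinto \cite{DG} computed the image of $G_n$ in one module, the
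$n$-dimensional reflection representation $\bE$, for $q$ outside an infinite
exceptional set. It is an orthogonal group, and they obtained Schur--Weyl
duality with the partial Brauer algebra. (For closures of reflection groups in
general, see \cite{BH}.) The corresponding density problem for the braid group
has been studied on much larger families of modules: by Freedman, Larsen and
Wang \cite{FLW} for the Jones--Wenzl representations, by Marin \cite{Ma1} for
the generic Hecke algebra, and by Kuperberg \cite{Ku} for the Jones
representations at complex values of the parameter.

Here we determine $G_n$ itself, for all $n\ge5$ and all $q\ne0$ with $q^3\ne1$
and $q^4\ne1$. Theorem \ref{thm:density} gives an exact sequence
\[
1\longrightarrow N\longrightarrow G_n\longrightarrow\OO(\bE)_\ell
\longrightarrow1 .
\]
In it $\OO(\bE)_\ell$ is the stabilizer of the invariant vector $\ell\in\bE$,
and $N$ is the derived group of the connected unitary group of the ideal
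generated, in the even part of $H_n$, by the idempotent of shape $(2,2)$. The
theorem covers all roots of unity of order at least five. There $H_n$ need not
be semisimple, and the unipotent radical of $G_n$ is included in the
description. On the simple modules the answer is as follows (Theorem
\ref{thm:simple}). The exterior powers of the reduced reflection
representation share one orthogonal group. Every other simple module, taken
together with its sign twist, contributes an independent factor $\SO_d$,
$\SO_{d/2}\times\SO_{d/2}$ or $\SL_{d/2}$, where $d$ is its dimension.

There are two applications. The first, Theorem \ref{thm:SWD}, extends the
duality of \cite{DG} to modules of arbitrary shape, with a coloured partial
Brauer algebra as centralizer. The second concerns the nonstandard Hecke
algebra $\nsH_n\subset H_n\otimes H_n$, introduced by Mulmuley and Sohoni for
the Kronecker problem \cite{BMS}. Blasiak \cite{Bl} posed the problem of
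finding all its simple modules and solved it for the Temperley--Lieb quotient;
for the full algebra the answer was known only in small rank. We observe that
$\nsH_n$ is the image of $\C[TW_n]$ under the diagonal map. Theorem
\ref{thm:ns} then lists its simple modules for all $n\ge5$. We also find its
dimension, and show that the generic algebra is not split when $n\ge8$.

The closest earlier result is due to Marin \cite{Ma2}, who determined the Lie
subalgebra of $\C[\mathfrak{S}_n]$ generated by the commutators of
transpositions. That algebra is an infinitesimal counterpart of $\Lie G_n$ at
$q=1$. It has the same simple factors as we find in the semisimple case, and
for transcendental $q$ one could presumably derive Corollary \ref{cor:ss} from
it by deformation. Deformation does not reach a prescribed algebraic $q$, and
induction by the branching rule breaks down once $H_n$ is not semisimple. Our
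proof uses neither. We compute on five strands only, and find there a copy of
$\so_5$. It generates an ideal of $\Lie G_n$, and the main step is to show
that the associative algebra generated by this Lie ideal is a two-sided ideal.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:small} treats
four and five strands. Section \ref{sec:inv} proves a general statement on
algebras with involution. The density theorem is proved in Section
\ref{sec:density} and made explicit on simple modules in Section
\ref{sec:simple}. The applications occupy Sections \ref{sec:SWD} and
\ref{sec:ns}.

\section{Preliminaries}\label{sec:prelim}\noindent
Algebras and modules are finite-dimensional over $\C$ unless we say otherwise.
Let $q\ne0,-1$, choose $\sqrt q$, and put
\[
c=\frac{\sqrt q}{1+q},\qquad [k]_q=1+q+\dots+q^{k-1},\qquad
[k]_q^!=[1]_q\cdots[k]_q .
\]
The algebra $H_n$ is defined by the braid relations and $(T_i-q)(T_i+1)=0$. In
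terms of $S_i=(2T_i+1-q)/(1+q)$, the defining relations become
\begin{equation}\label{eq:rels}
\begin{gathered}
S_i^2=1,\qquad S_iS_j=S_jS_i\ \text{ if }|i-j|>1,\\
S_iS_{i+1}S_i-S_{i+1}S_iS_{i+1}=(4c^2-1)(S_i-S_{i+1}).
\end{gathered}
\end{equation}
Hence $H_n$ has an automorphism $\#$ with $S_i^\#=-S_i$ and an
anti-automorphism $*$ with $S_i^*=S_i$. The \emph{even part} $A_n$ is the
fixed subalgebra of $\#$, so that $H_n=A_n\oplus A_nS_1$. We write $D^\#$ for
the twist of a module $D$ by $\#$. For any $*$-stable algebra $B$ we put
\[
K(B)=\{x\in B:x^*=-x\}.
\]

Let $G_n$ be the Zariski closure in $H_n^\times$ of the group generated by the
$S_i$. Let $G_n^+\subset A_n$ be the closure of the group generated by the
$S_iS_{i+1}$. Then $G_n=G_n^+\sqcup G_n^+S_1$, and $g^*g=1$ for $g\in G_n$. So
$\fg_n=\Lie G_n$ is a Lie subalgebra of $K(A_n)$. Every $H_n$-module is a
rational $G_n$-module, on which $\fg_n$ acts as a subset of $H_n$. In a tensor
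product of such modules, $TW_n$ and $G_n$ have the same submodules and the
same endomorphisms.

We need the following standard facts about the Specht modules $V_\lambda$,
$\lambda\vdash n$; see \cite{Mat}. Every simple module is a composition factor
of a Specht module. It carries a nondegenerate symmetric form, unique up to a
scalar, for which $*$ is the adjoint. If $[h]_q\ne0$ for all hook lengths $h$
of $\lambda$, then $V_\lambda$ is simple and alone in its block, that block is
$\End(V_\lambda)$, and $V_\lambda^\#\cong V_{\lambda'}$. In particular $H_n$
is semisimple if $[n]_q^!\ne0$. If $H_{n-1}$ is semisimple, Specht modules
restrict to it by the usual branching rule.

Let $\bE$ have orthonormal basis $\ee_1,\dots,\ee_n$, and put
\[
\alpha_i=\frac{\sqrt q\,\ee_i-\ee_{i+1}}{\sqrt{1+q}},\qquad
\ell=\sum_{i=1}^nq^{(i-1)/2}\ee_i .
\]
The $\alpha_i$ are unit vectors with $\bil{\alpha_i}{\alpha_{i+1}}=-c$, and
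they form a basis of $\bF=\ell^\perp$. The reflection representation of
\cite{DG} is given by $S_iv=v-2\bil{\alpha_i}{v}\alpha_i$. Put
$\oF=\bF/(\bF\cap\C\ell)$. As $\bil\ell\ell=[n]_q$, the stabilizer
$\OO(\bE)_\ell$ is $\OO(\oF)$ if $[n]_q\ne0$, and $\OO(\oF)\ltimes\oF$
otherwise. We identify $\so(\bE)$ with $\Lambda^2\bE$, letting $u\wedge v$ act
by $w\mapsto\bil vwu-\bil uwv$. In both cases
$\Lie\OO(\bE)_\ell=\Lambda^2\bF$.

The next fact is well known.

\begin{lem}\label{lem:hooks}
The action of $TW_n$ on $\Lambda^k\bF$ factors through $H_n$, and the
resulting module has the same composition factors as $V_{(n-k,1^k)}$.
\end{lem}

\begin{proof}
If $c^2\ne1$, the plane spanned by $\alpha_i,\alpha_{i+1}$ is nondegenerate.
Under $S_i$ and $S_{i+1}$, the space $\Lambda^k\bF$ is then a sum of exterior
powers of this plane. On the plane $S_iS_{i+1}+S_{i+1}S_i=4c^2-2$, and on its
other exterior powers $S_i=S_{i+1}$. So \eqref{eq:rels} holds, and it holds
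for all $q$ by continuity. The two modules are isomorphic at $q=1$, hence for
generic $q$. Their characters therefore agree for every $q$.
\end{proof}

From now on we assume that
\begin{equation}\label{eq:hyp}
q\ne0,\qquad q^3\ne1,\qquad q^4\ne1 .
\end{equation}
Then $H_4$ is semisimple and $c^2\notin\{0,\frac14,\frac12,1\}$.

\section{Four and five strands}\label{sec:small}\noindent
Put $X=V_{(3,1)}$ and $Y=V_{(2,2)}$, and let $\epsilon$ be the central
idempotent of $H_4$ belonging to $Y$. It is fixed by $\#$ and $*$. Each $S_i$
acts as a reflection on both $X$ and $Y$. Since $\#$ exchanges the blocks of
conjugate partitions, $A_4$ is the product of $\C$, $\End(X)$ and the
two-dimensional span of $\SO(Y)$. We regard
\[
U=\SO(X)\times\SO(Y)
\]
as a subgroup of $A_4^\times$. It contains $G_4^+$, and
$K(A_4)=\Lie U=\so(X)\oplus\C z$, where $z$ spans $\so(Y)$.

\begin{lem}\label{lem:four}
The group $G_4^+$ contains $\SO(X)\times1$.
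\end{lem}

\begin{proof}
Identify $X$ with $\bF$. By Lemma \ref{lem:hooks}, $\so(X)\cong\Lambda^2X$ is
a simple $TW_4$-module. So the image of $G_4$ in $\OO(X)$ is finite or
contains $\SO(X)$.

Suppose it is finite. On the span of $\alpha_1,\alpha_2$ the element $S_1S_2$
has determinant $1$ and trace $4c^2-2$. Hence $4c^2-2=\zeta+\zeta^{-1}$ for a
primitive $k$th root of unity $\zeta$, and $k\ge5$ by \eqref{eq:hyp}. The
matrices of the $S_i$ in the basis $\alpha_j$ have entries in $\Z[c]$. After
applying a field automorphism, and changing the sign of $\alpha_2$ if
necessary, we may assume $c=\cos(\pi/k)$. We then have the standard faithful
representation of the $(2,k,k)$ triangle reflection group. That group is
infinite, a contradiction.

Thus $G_4^+\subset U$ projects onto $\SO(X)$. As $\SO(Y)$ is abelian, the
commutator subgroup of $G_4^+$ is $\SO(X)\times1$.
\end{proof}

Let $V=V_{(3,2)}$. The hook lengths of $(3,2)$ are at most $4$, so
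\[
H_5=\End(V)\times\End(V^\#)\times H' .
\]
The other partitions of $5$ are hooks, so every simple $H'$-module is a
composition factor of some $\Lambda^k\bF$. Let $M$ be the even part of
$\End(V)\times\End(V^\#)$. It is an ideal of $A_5$, and projection to
$\End(V)$ identifies $(M,*)$ with the $5\times5$ matrices under transposition.

\begin{prop}\label{prop:five}
We have $K(M)\subset\fg_5$. Moreover $\epsilon\in M$, $z\in K(M)$, and
$U\subset G_5^+$.
\end{prop}

\begin{proof}
Let $\fp$ be the image of $\fg_5$ in $\so(V)$. Under $H_4$ the module $V$ is
the orthogonal sum of $X$ and $Y$, so
\[
\so(V)=\so(X)\oplus\so(Y)\oplus(X\otimes Y).
\]
By Lemma \ref{lem:four}, $\fp$ contains $\so(X)$, and $X\otimes Y$ is a simple
$G_4$-module. Its dimension is six, while the other two summands have total
dimension four. So the $G_4$-submodule $\fp$ either contains $X\otimes Y$ or
lies in $\so(X)\oplus\so(Y)$. In the second case $X=[\fp,\fp]V$ would be
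stable under $G_5$, contradicting the simplicity of $V$. Hence $\fp$ contains
$X\otimes Y$, which generates $\so(V)$. Thus $\fp=\so(V)$.

Let $\fr$ be the kernel of the action of $\fg_5$ on $\bE$. Its codimension is
at most $\dim\Lambda^2\bF=6$, whereas $\so(V)$ is simple of dimension $10$. So
the ideal $\fr$ still maps onto $\so(V)$. On the other hand $\fr$ annihilates
every $\Lambda^k\bF$, so its projection to $H'$ lies in the Jacobson radical
and is nilpotent. The derived series of $\fr$ therefore ends at $K(M)$.

As an $H_4$-module $\bF\cong X\oplus\C$, so $\epsilon$ annihilates every
$\Lambda^k\bF$. Its component in $H'$ is then an idempotent in the radical,
and vanishes. Hence $\epsilon\in M$ and $z=\epsilon z\in K(M)$. Together with
Lemma \ref{lem:four} this gives $\Lie U\subset\fg_5$. As $U$ is connected,
$U\subset G_5^+$.
\end{proof}

Conjugation by the standard basis element $T_{w_0}$ of $H_5$ sends $S_j$ to
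$S_{5-j}$, and preserves $M$ and $G_5^+$. So the last assertions also hold for
the copy of $H_4$ generated by $S_2,S_3,S_4$.

\section{Algebras with involution}\label{sec:inv}\noindent
The following result has nothing to do with Hecke algebras. Its proof uses the
coordinatization method for Lie algebras graded by root systems
\cite{BM,ABG}; see \cite{BZ} for related results on enveloping algebras.

\begin{prop}\label{prop:inv}
Let $A$ be an algebra with an involutive anti-automorphism $*$. Let
$M\subset A$ be a $*$-stable subalgebra isomorphic to the $5\times5$ matrices
under transposition, with identity element $f$ (possibly $f\ne1$). Let
$\fg\subset K(A)$ be a Lie subalgebra containing $\fs=K(M)$. Write $\fn$ for
the ideal of $\fg$ generated by $\fs$, and $B$ for the span of all nonempty
products of elements of $\fn$. Then
\[
M\subset B,\qquad B=BfB,\qquad \fn=[K(B),K(B)].
\]
\end{prop}

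\begin{proof}
Choose matrix units $e_{ij}\in M$ with $e_{ij}^*=e_{ji}$. Let $C$ be the
centralizer of $M$ in $fAf$, so that $fAf=M\otimes C$, and let $C_\pm$ be the
$\pm1$-eigenspaces of $*$ on $C$. Put $P=e_{11}A(1-f)$. For $a\in C$, $p\in P$
and $i\ne j$, set
\[
x_{ij}(a)=ae_{ij}-a^*e_{ji},\qquad y_i(p)=e_{i1}p-p^*e_{1i}.
\]
With $W=\C^5$, the adjoint action of $\fs\cong\so(W)$ gives
\[
K(A)=(\Lambda^2W\otimes C_+)\oplus(\Sym^2_0W\otimes C_-)\oplus(W\otimes P)
\oplus Z .
\]
Here $\Lambda^2W$ and $\Sym_0^2W$ are the skew and the traceless symmetric
matrices in $M$. The summand $W\otimes P$ is spanned by the $y_i(p)$, and
$Z=C_-\oplus K((1-f)A(1-f))$ is the centralizer of $\fs$.

The three nontrivial simple modules appearing here are pairwise nonisomorphic.
So $\fg=\fm\oplus(\fg\cap Z)$, where
\[
\fm=[\fs,\fg]=(\Lambda^2W\otimes C'_+)\oplus(\Sym_0^2W\otimes C'_-)\oplus
(W\otimes P')
\]
for certain subspaces $C'_\pm\subset C_\pm$ and $P'\subset P$, with
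$f\in C'_+$. The centralizer $\fg\cap Z$ normalizes $\fm$, so
$\fm+[\fm,\fm]$ is an ideal of $\fg$. Since $\fs\subset\fm=[\fs,\fm]$, it
follows that
\begin{equation}\label{eq:n}
\fn=\fm+[\fm,\fm]=[\fn,\fn].
\end{equation}

Put $C'=C'_+\oplus C'_-$. Then $x_{ij}(a)\in\fg$ exactly when $a\in C'$, and
$y_i(p)\in\fg$ exactly when $p\in P'$. For $p,r\in P$, define $(p,r)\in C$ by
$pr^*=(p,r)e_{11}$. Direct multiplication gives
\begin{gather*}
[x_{12}(a),x_{23}(b)]=x_{13}(ab),\qquad [x_{12}(a),y_2(p)]=y_1(ap),\\
[y_1(p),y_2(r)]=-x_{12}\big((p,r)\big).
\end{gather*}
Thus $C'$ is a $*$-stable subalgebra, $C'P'\subset P'$, and
$(P',P')\subset C'$. Consequently
\[
B'=MC'\oplus MP'\oplus P'^*M\oplus P'^*P'
\]
is a $*$-stable subalgebra, and $B'=B'fB'$. It contains $\fm$, so it contains
$B$ by \eqref{eq:n}. Conversely, $\fs$ generates $M$ as an associative
algebra, and we have $ae_{12}=e_{11}x_{12}(a)$ and $p=e_{11}y_1(p)$. So
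$B=B'$, which proves the first two claims.

Now $K(B)=\fm\oplus C'_-\oplus K(P'^*P')$, and the last two summands
centralize $\fs$. By the argument for \eqref{eq:n}, $\fn$ is also an ideal of
$K(B)$. The space $K(P'^*P')$ is spanned by the elements $p^*r-r^*p$ with
$p,r\in P'$, and
\[
[y_1(p),y_1(r)]=-\big((p,r)-(p,r)^*\big)e_{11}-(p^*r-r^*p).
\]
For $a\in C'_-$ we have $ae_{ii}\equiv\frac15a$ modulo $\fm$. Hence
$K(B)=\fn+C'_-$. Finally, for $a,b\in C'_-$,
\[
[x_{12}(a),x_{12}(b)]=[a,b](e_{11}+e_{22})\equiv\tfrac25[a,b]\pmod{\fm},
\]
so $[a,b]\in\fn$. Thus $K(B)/\fn$ is abelian. Since $\fn$ is perfect,
$\fn=[K(B),K(B)]$.
\end{proof}

\section{Density}\label{sec:density}\noindent
Let $n\ge5$, and drop the subscript $n$ from $H$, $A$, $G$, $G^+$ and $\fg$.
Regard $\epsilon\in H_4$ as an element of $H$, and put
\[
I=A\epsilon A .
\]
Since $S_1$ commutes with $\epsilon$, this is the even part of $H\epsilon H$.
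The algebraic group $\{u\in1+I:u^*u=1\}$ has Lie algebra $K(I)$. Let $N$ be
the commutator subgroup of its identity component. Then $N$ is connected, it
is normalized by $G$, and $\Lie N=[K(I),K(I)]$. It acts trivially on $\bE$,
because $\epsilon\bE=0$.

\begin{thm}\label{thm:density}
Let $n\ge5$, and let $q\ne0$ satisfy $q^3\ne1$ and $q^4\ne1$. Then $G^+$ is
connected and contains $N$. The action on $\bE$ induces an isomorphism
\[
G/N\cong\OO(\bE)_\ell .
\]
\end{thm}

The proof has three steps. We first show that $G^+$ is connected. Next we use
Proposition \ref{prop:inv} to show that $N\subset G$. Finally we bound the
dimension of $G/N$, using only relations that hold on four strands.

For $1\le i\le n-3$, let $U_i$ and $z_i$ be the copies of $U$ and $z$ in the
subalgebra generated by $S_i,S_{i+1},S_{i+2}$. For $1\le i\le n-4$, let $M_i$
be the copy of $M$ in the subalgebra generated by $S_i,\dots,S_{i+3}$. Write
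$f_i$ for its identity element and put $\fs_i=K(M_i)$. By Proposition
\ref{prop:five} and the remark after it,
\begin{equation}\label{eq:local}
U_i\subset G^+,\qquad \fs_i\subset\fg,\qquad z_i,z_{i+1}\in\fs_i .
\end{equation}

\begin{lem}\label{lem:conn}
The group $G^+$ is connected, and $\fg$ is spanned by the $G^+$-conjugates of
the Lie algebras $\Lie U_i$.
\end{lem}

\begin{proof}
The group generated by the connected groups $U_i$ is closed and connected, and
its Lie algebra is spanned by the conjugates of theirs
\cite[\S\S2.2, 7.5]{Bo}. It lies in $G^+$ and contains every $S_jS_{j+1}$, so
it equals $G^+$.
\end{proof}

\begin{lem}\label{lem:ideal}
The ideal $\fn$ of $\fg$ generated by $\fs_1$ contains every $z_i$, and
$\fn=[K(I),K(I)]$.
\end{lem}

\begin{proof}
The simple Lie algebras $\fs_i$ and $\fs_{i+1}$ share the nonzero element
$z_{i+1}$. So an ideal of $\fg$ containing one of them contains the other.
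Hence each $\fs_i$ generates the same ideal $\fn$, and this ideal contains
every $z_i$.

Let $B$ be the span of the nonempty products of elements of $\fn$. Proposition
\ref{prop:inv}, applied to each $M_i$ in turn, gives
\[
M_i\subset B=Bf_iB\qquad\text{for all }i.
\]
As $G^+$ is connected, it normalizes $\fn$, and therefore $B$.

Let $g=(S_jS_{j+1})^{\pm1}$. Choose $i$ such that $g$ lies in the copy of
$A_5$ containing $M_i$. Since $M_i$ is an ideal of that copy, we have
$f_ig\in M_i\subset B$. Therefore
\[
Bg=Bf_iBg=B\,(f_ig)\,(g^{-1}Bg)\subset B .
\]
These elements $g$ generate $A$, so $B$ is a right ideal of $A$. It is
$*$-stable, hence two-sided, and so $B=AM_1A$. The simple algebra $M_1$
contains $\epsilon$, whence $B=I$. The last claim of Proposition
\ref{prop:inv} completes the proof.
\end{proof}

\begin{lem}\label{lem:quot}
The action on $\bE$ induces an isomorphism $\pi:\fg/\fn\to\Lambda^2\bF$.
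\end{lem}

\begin{proof}
By Lemma \ref{lem:ideal}, $G$ acts on $\fg/\fn$. Consider the operators
$\partial_k=(\Ad S_k-1)/(2c)$ on this space. They satisfy
$\partial_k^2=-c^{-1}\partial_k$, and $\partial_k$ commutes with $\partial_l$
if $|k-l|>1$. For $1\le i<j\le n-1$ define elements of $\fg/\fn$ by
\[
\omega_{i,i+1}=-\tfrac1{4c}[S_i,S_{i+1}],\qquad
\omega_{ij}=\partial_j\partial_{j-1}\cdots\partial_{i+2}\,\omega_{i,i+1}.
\]
This makes sense because each $[S_i,S_{i+1}]$ lies in some $\Lie U_k$. From
$S_k\alpha_{k\pm1}=\alpha_{k\pm1}+2c\,\alpha_k$ we get
$\pi(\omega_{ij})=\alpha_i\wedge\alpha_j$. These images form a basis of
$\Lambda^2\bF$. It remains to show that the span $\Omega$ of the $\omega_{ij}$
is all of $\fg/\fn$.

The kernel of the action of $\Lie U_i$ on $\bE$ is $\C z_i\subset\fn$. So
$\pi$ is injective on the image of $\Lie U_i$ in $\fg/\fn$. It follows that
this image lies in $\Omega$. It also follows that the identities
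\begin{gather}
\partial_i\omega_{i,i+1}=\partial_{i+1}\omega_{i,i+1}=-c^{-1}\omega_{i,i+1},
\label{eq:a}\\
\partial_{i-1}\omega_{i,i+1}=\omega_{i-1,i+1},\qquad
\partial_k\omega_{k-1,k+1}=\omega_{k-1,k}+\omega_{k,k+1}\label{eq:b}
\end{gather}
hold, since each takes place in one such image and is true after applying
$\pi$.

We check that $\partial_k\omega_{ij}\in\Omega$ for all $k$. If $k<i-1$ or
$k>j+1$ it is zero, since $\omega_{ij}$ is represented by a polynomial in
$S_i,\dots,S_j$. If $k=j+1$ it is $\omega_{i,j+1}$. If $k=i$ or $k=j$ it is
$-c^{-1}\omega_{ij}$, by \eqref{eq:a} and the relations among the
$\partial$'s. If $k=i-1$ it is $\omega_{i-1,j}$, by the first identity in
\eqref{eq:b}.

There remains the case $i<k<j$. By the cases $k=i-1$ and $k=j+1$,
\[
\omega_{ij}=(\partial_i\cdots\partial_{k-2})(\partial_j\cdots\partial_{k+2})
\,\omega_{k-1,k+1}.
\]
The two bracketed products, either of which may be empty, commute with each
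other and with $\partial_k$. The second identity in \eqref{eq:b} now gives
\[
\partial_k\omega_{ij}=\delta_{j,k+1}\,\omega_{ik}+\delta_{i,k-1}\,\omega_{kj}.
\]
So $\Omega$ is stable under every $\Ad S_k$, and hence under $G$. By Lemma
\ref{lem:conn}, $\Omega=\fg/\fn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Lemma \ref{lem:ideal} gives $N\subset G^+$. By Lemmas \ref{lem:conn} and
\ref{lem:quot}, the map $G^+/N\to\SO(\bE)_\ell$ is a finite covering of
connected groups. The projection $\SO(\bE)_\ell\to\SO(\oF)$ is a homotopy
equivalence. The subgroup $\SO(X)$ of $U_1$ maps to $\SO(\oF)$ by a standard
inclusion $\SO_3\subset\SO_m$ with $m\ge3$, and such an inclusion is
surjective on fundamental groups. So the covering is surjective on fundamental
groups, and is an isomorphism. Finally, $S_1$ has determinant $-1$ on $\bE$.
\end{proof}

\begin{rmk}
The excluded values of $q$ are not an artifact of the proof. At $q=1$ the
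group $G$ is finite, and at $q=-1$ the $S_i$ are undefined. If $q^2=-1$, then
\eqref{eq:rels} shows that $H_n$ has a quotient in which adjacent $S_i$
anticommute. The image of $TW_n$ there is finite although that of $\epsilon$
is nonzero, so the theorem fails. If $q$ has order $3$, the idempotent
$\epsilon$ does not exist. We have not determined $G$ when $q$ has order $3$
or $4$.
\end{rmk}

\section{Simple modules}\label{sec:simple}\noindent
We keep the hypotheses of Theorem \ref{thm:density}. A simple $H$-module $D$
is of \emph{hook type} if $\epsilon D=0$. To every other simple module we
attach a group $G(D)\subset\GL(D)$.

If $D\not\cong D^\#$, put $G(D)=\SO(D)$. If $D\cong D^\#$, there is an
operator $J$ on $D$, unique up to sign, which anticommutes with the $S_i$ and
has $J^2=1$. Its eigenspaces $D^\pm$ are preserved by $A$ and exchanged by
$S_1$. By Schur's lemma $J^*=\pm J$. If $J^*=J$, the spaces $D^\pm$ are
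orthogonal, and we put $G(D)=\SO(D^+)\times\SO(D^-)$. If $J^*=-J$, they are
isotropic and dual to each other, and we put $G(D)=\SL(D^+)$, acting dually on
$D^-$. All these classical groups have degree at least five. Indeed $M_1$ acts
nontrivially on $D$, and it acts nontrivially on both $D^\pm$ because $S_1$
normalizes it.

\begin{thm}\label{thm:simple}
Assume the hypotheses of Theorem \ref{thm:density}.
\begin{enumerate}
\item The simple modules of hook type are the $\Lambda^k\oF$ with
$0\le k\le\dim\oF$.
\item Let $D_1,\dots,D_s$ represent the remaining simple modules up to
twisting by $\#$. The image of $G^+$ in $\GL(\oF)\times\prod_j\GL(D_j)$ is
\[
\SO(\oF)\times G(D_1)\times\dots\times G(D_s).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) Each $\Lambda^k\oF$ is a quotient of $\Lambda^k\bF$. It is annihilated by
$\epsilon$ and is simple for $\OO(\oF)$. Conversely, a simple module of hook
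type is a simple module for $G/N$, hence for $\OO(\oF)$. The algebra $A_4$
acts on it through $\C\times\End(X)$. So its restriction to $\SO(X)$ is a sum
of trivial and three-dimensional modules. All coordinates of its weights
therefore lie in $\{0,\pm1\}$. The only simple $\OO(\oF)$-modules with this
property are the exterior powers.

(b) Let $R_j$ be the even part of the product of the factors of
$H/\operatorname{rad}H$ belonging to $D_j$ and $D_j^\#$. It is identified with
$\End(D_j)$ if $D_j\not\cong D_j^\#$, and with $\End(D_j^+)\times\End(D_j^-)$
otherwise. In every case $[K(R_j),K(R_j)]=\Lie G(D_j)$. The ideal
$H\epsilon H$ maps onto the product of all the factors not of hook type, so
$I$ maps onto $\prod_jR_j$. Then $K(I)$ maps onto $\prod_jK(R_j)$, and $N$
maps onto $1\times\prod_jG(D_j)$.

Both $\fn$ and $\fg/\fn\cong\Lambda^2\bF$ are perfect, so $\fg$ is perfect.
Its image in $K(R_j)$ therefore lies in $\Lie G(D_j)$. As $G^+$ is connected
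and maps onto $\SO(\oF)$, the claim follows.
\end{proof}

Let $\lambda=\lambda'$ have diagonal hook lengths $h_1,\dots,h_d$, and put
\[
\Delta(\lambda)=(-1)^{(n-d)/2}h_1\cdots h_d .
\]
At $q=1$ the modules $V_\lambda^\pm$ are the two simple constituents of
$V_\lambda$ under the alternating group. By a theorem of Frobenius
\cite[\S2.5]{JK}, their characters $\chi^\pm$ agree except on the cycle type
$(h_1,\dots,h_d)$, where
\begin{equation}\label{eq:frob}
\chi^+-\chi^-=\pm\sqrt{\Delta(\lambda)} .
\end{equation}

\begin{cor}\label{cor:ss}
Let $n\ge5$, $q\ne0,1$ and $[n]_q^!\ne0$. Put $d_\lambda=\dim V_\lambda$. Then
\[
G^+\cong\SO_{n-1}\times
\prod_{\{\lambda,\lambda'\},\ \lambda\ne\lambda'}\SO_{d_\lambda}\times
\prod_{\substack{\lambda=\lambda'\\ \Delta(\lambda)>0}}(\SO_{d_\lambda/2})^2
\times\prod_{\substack{\lambda=\lambda'\\ \Delta(\lambda)<0}}\SL_{d_\lambda/2},
\]
where $\lambda$ runs over the partitions of $n$ that are not hooks.
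\end{cor}

\begin{proof}
The algebra $H$ is semisimple and \eqref{eq:hyp} holds. By the branching rule,
$V_\lambda$ is of hook type exactly when $\lambda$ is a hook. For
$\lambda=\lambda'$, the line $\C J$ and the invariant form vary continuously
on the connected set of $q\ne0$ with $[n]^!_q\ne0$. So the sign in
$J^*=\pm J$ may be computed at $q=1$. There it is positive exactly when
$V_\lambda^+$ is self-dual, that is, when $\chi^+$ is real. Now apply
\eqref{eq:frob}.
\end{proof}

For $n=5,6,7$ the dimension of $G$ is thus $16$, $112$, $1002$, in agreement
with the computer calculations of the even Lie algebra tabulated in
\cite{Ma2}.

\begin{rmk}
Suppose the $S_i$ act on a module by real symmetric matrices. The Euclidean
closure of the image of $TW_n$ is then compact, and its complexification is
the Zariski closure. This applies to all Specht modules when $q>0$, $q\ne1$.
It also applies to the Jones--Wenzl representations \cite{We} at
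$q=e^{2\pi\sqrt{-1}/l}$ with $l\ge5$. If such a simple module $D$ is not of
hook type and $D\not\cong D^\#$, the even subgroup of $TW_n$ is dense in
$\SO_{\dim D}(\R)$. This is the twin group analogue of the density theorem of
\cite{FLW}.
\end{rmk}

\section{Schur--Weyl duality}\label{sec:SWD}\noindent
Theorem \ref{thm:simple} reduces the centralizer of $TW_n$ on any tensor
product of simple $H$-modules to classical invariant theory. We work out the
case that directly extends \cite{DG}. Put $D_0=\oF$. Let $D_1,\dots,D_s$ now
be any simple modules, not of hook type, such that the $2s$ modules
$D_j,D_j^\#$ are pairwise nonisomorphic. Put
\[
\bV=\C\oplus D_0\oplus D_1\oplus\dots\oplus D_s,\qquad\delta_j=\dim D_j,
\]
where $\C$ is the trivial module. If $s=0$ and $[n]_q\ne0$, then
$\bV\cong\bE$.

A \emph{coloured diagram} is a partition of $\{1,\dots,r,1',\dots,r'\}$ into
singletons and pairs, in which every pair has a colour in $\{0,\dots,s\}$. Let
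$\mathcal{B}_r$ be the algebra with these diagrams as a basis, multiplied by
stacking. The product is zero unless, at each middle vertex, the two diagrams
both have a singleton or both have a pair of the same colour. A closed loop of
colour $j$ is replaced by the factor $\delta_j$, and isolated middle vertices
are erased.

The invariant forms identify $\End(\bV^{\otimes r})$ with $\bV^{\otimes2r}$. A
diagram acts as the tensor which has $1\in\C$ at each singleton and the
canonical element of $D_j\otimes D_j$ at each pair of colour $j$. For $s=0$
this is the partial Brauer algebra of \cite{MM} in another basis: an
uncoloured edge is the sum of an edge of colour $0$ and two singletons.

Let $m_j$ be the multiplicity of $-1$ as an eigenvalue of $S_1$ on $D_j$, so
that $m_0=1$. Call $T\subset\{0,\dots,s\}$ \emph{even} if $\sum_{j\in T}m_j$
is even.

\begin{thm}\label{thm:SWD}
Assume the hypotheses of Theorem \ref{thm:density}. The actions of $TW_n$ and
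$\mathcal{B}_r$ on $\bV^{\otimes r}$ commute, and the following hold.
\begin{enumerate}
\item The algebra $\End_{TW_n}(\bV^{\otimes r})$ is spanned by the tensors
built from singletons, coloured pairs, and one determinant tensor of $D_j$ for
each $j$ in some even set $T$.
\item The images of $\C[TW_n]$ and $\mathcal{B}_r$ are each other's
centralizers if and only if $\sum_{j\in T}\delta_j>2r$ for every nonempty even
set $T$.
\item The action of $\mathcal{B}_r$ is faithful if and only if
$r\le\min_j\delta_j$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:simple}, the image of $G$ in $\prod_j\OO(D_j)$ is
generated by $\prod_j\SO(D_j)$ and $S_1$. It is therefore the intersection of
the kernels of the characters $\det_T=\prod_{j\in T}\det_{D_j}$ with $T$ even.
So the space of $G$-invariants in $\bV^{\otimes2r}$ is the direct sum, over
even $T$, of the spaces of semi-invariants of $\prod_j\OO(D_j)$ with character
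$\det_T$.

Expand $\bV^{\otimes2r}$ into summands isomorphic to
$\bigotimes_jD_j^{\otimes k_j}$. Every $(k_j)$ with $\sum k_j\le2r$ occurs. We
apply the fundamental theorems for $\OO_\delta$ \cite{GW} to each factor. The
invariants in the $k$th tensor power are spanned by the pairings. For even $k$
these are linearly independent exactly when $k\le2\delta$. The semi-invariants
of character $\det$ are spanned by the products of one determinant with
pairings, so they exist exactly when $k-\delta$ is even and nonnegative.

This proves (a) and (c). It also shows that $\mathcal{B}_r$ maps onto the
centralizer of $TW_n$ exactly under the condition in (b). The image of $G$ is
reductive, so $\bV^{\otimes r}$ is semisimple, and the double centralizer
theorem gives the rest of (b).
\end{proof}

Restricting to the summand $D_1^{\otimes r}$, we see in particular that
$\End_{TW_n}(D_1^{\otimes r})$ is the Brauer algebra with parameter $\dim D_1$
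whenever $2r<\dim D_1$.

\section{The nonstandard Hecke algebra}\label{sec:ns}\noindent
In this section $n\ge5$, $q\ne0,1$ and $[n]_q^!\ne0$. Put $m=n-1$ and
$u=\sqrt q$. The Kazhdan--Lusztig elements attached to the $i$th simple
reflection are
\[
C'_i=\tfrac12(u+u^{-1})(S_i+1),\qquad C_i=\tfrac12(u+u^{-1})(S_i-1).
\]
By definition \cite{BMS,Bl}, the nonstandard Hecke algebra $\nsH_n$ is the
unital subalgebra of $H\otimes H$ generated by the elements
\[
C'_i\otimes C'_i+C_i\otimes C_i=\tfrac12(u+u^{-1})^2(1+S_i\otimes S_i).
\]
It is therefore the span of the elements $g\otimes g$ with $g\in G$. As $G$ is
reductive, $\nsH_n$ is semisimple. Its simple modules are exactly the simple
$G$-submodules of the products $V_\lambda\otimes V_\mu$.

Write $\sgn$ for the nontrivial character of $G/G^+$. For $a\ge b\ge0$ with
$a+b\le m$, let $[a,b]$ be the simple $\OO(\bF)$-module whose Young diagram
has columns of lengths $a$ and $b$. Thus $[0,0]=\C$ and $[m,0]=\sgn$. We use
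skew Howe duality \cite[\S3.8]{Ho} in the following form. Let $L(k)$ be the
simple $\mathfrak{sl}_2$-module of highest weight $k$. As a module for
$\OO(\bF)$ and $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$,
\begin{equation}\label{eq:howe}
\Lambda(\bF\oplus\bF)\cong\bigoplus_{a,b}\,[a,b]\otimes
\big(L(a-b)\boxtimes L(m-a-b)\big).
\end{equation}
The summand $\Lambda^k\bF\otimes\Lambda^l\bF$ of the left side is the weight
space of weight $(k-l,k+l-m)$. As an
$\mathfrak{sl}_2\oplus\mathfrak{sl}_2$-module, the left side is the $m$th
tensor power of $(L(1)\boxtimes L(0))\oplus(L(0)\boxtimes L(1))$.

\begin{thm}\label{thm:ns}
Each $V_\lambda\otimes V_\mu$ is a multiplicity-free $\nsH_n$-module, with the
following simple summands.
\begin{enumerate}
\item If $\lambda=(n-k,1^k)$ and $\mu=(n-l,1^l)$, they are the $[a,b]$ with
\[
|k-l|\le a-b,\qquad|k+l-m|\le m-a-b,\qquad a+b\equiv k+l\pmod2 .
\]
\item Suppose $\lambda,\mu$ are not both hooks and $\mu\ne\lambda,\lambda'$.
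Then $V_\lambda\otimes V_\mu$ is simple, unless both partitions are
self-conjugate. In that case the summands are the two eigenspaces of
$J\otimes J$.
\item If $\lambda\ne\lambda'$ is not a hook, the summands of
$V_\lambda\otimes V_\lambda$ are $\C$, $\Sym_0^2V_\lambda$ and
$\Lambda^2V_\lambda$. Those of $V_\lambda\otimes V_{\lambda'}$ are their
twists by $\sgn$.
\item If $\lambda=\lambda'$ is not a hook, the summands of
$V_\lambda\otimes V_\lambda$ are $\C$, $\sgn$, and the four joint eigenspaces
of the flip and $J\otimes J$ on the orthogonal complement of $\C\oplus\sgn$.
\end{enumerate}
These are all the simple $\nsH_n$-modules. Apart from repetitions of the
modules $[a,b]$, which include $\C$ and $\sgn$, the only isomorphisms among
them are those induced by
$V_\lambda\otimes V_\mu\cong V_\mu\otimes V_\lambda\cong
V_{\lambda'}\otimes V_{\mu'}$.
\end{thm}

\begin{proof}
Part (a) follows from \eqref{eq:howe}, since $G$ maps onto $\OO(\bF)$. For the
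rest we restrict to the product $G^+$ of Corollary \ref{cor:ss}. If
$\lambda\ne\lambda'$, then $V_\lambda$ is simple for $G^+$. If
$\lambda=\lambda'$, it is the sum of two nonisomorphic simple modules
$V_\lambda^\pm$ exchanged by $S_1$. Both statements hold for hooks as well. We
also use Clifford theory for a subgroup of index two. A simple $G$-module is
determined by any of its simple $G^+$-summands up to a twist by $\sgn$. It is
isomorphic to that twist exactly when it is not simple for $G^+$.

In (b), the group $G^+$ acts on $V_\lambda$ and $V_\mu$ through disjoint sets
of direct factors. So $V_\lambda\otimes V_\mu$ is a sum of one, two or four
pairwise nonisomorphic simple $G^+$-modules, according to the number of
self-conjugate partitions among $\lambda,\mu$. In the last two cases $S_1$
exchanges them in pairs. This gives (b). Part (c) is the decomposition of the
tensor square of the vector representation of $\SO_d$ for $d\ge5$.

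In (d), write $V^\pm$ for $V_\lambda^\pm$. Where $J\otimes J=1$, the
eigenspaces of the flip are
\[
\Sym^2V^+\oplus\Sym^2V^-\qquad\text{and}\qquad\Lambda^2V^+\oplus\Lambda^2V^- .
\]
Where $J\otimes J=-1$, both eigenspaces are isomorphic to $V^+\otimes V^-$ as
$G^+$-modules. They are exchanged by $J\otimes1$, so they differ by $\sgn$.

If $G(V_\lambda)$ is orthogonal, the modules $\Sym_0^2V^\pm$, $\Lambda^2V^\pm$
and $V^+\otimes V^-$ are simple and pairwise nonisomorphic for $G^+$. In this
case $\C\oplus\sgn$ lies in $\Sym^2V^+\oplus\Sym^2V^-$. If
$G(V_\lambda)=\SL(V^+)$, then $V^+\otimes V^-=\C\oplus\mathfrak{sl}(V^+)$. The
modules $\Sym^2V^\pm$, $\Lambda^2V^\pm$ and $\mathfrak{sl}(V^+)$ are simple
and pairwise nonisomorphic because $\dim V^+\ge5$. This proves (d).

Finally, take a simple $G^+$-summand of a module in (b)--(d) other than $\C$
and $\sgn$. Some factor of $G^+$ other than $\SO_{n-1}$ acts nontrivially on
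it, so it does not occur in (a). Its description as an outer tensor product
determines the unordered pair of classes $\{\lambda,\lambda'\}$,
$\{\mu,\mu'\}$. Clifford theory then gives the last assertion.
\end{proof}

Write $\Cat_k=\binom{2k}k/(k+1)$, and put
\[
\nu=\tfrac12\,n!,\qquad\eta=\tfrac12\tbinom{2n-2}{n-1}.
\]
These are the dimensions of $A$ and of its factor belonging to the hooks.

\begin{cor}\label{cor:dim}
Let $\SO_{d_1},\dots,\SO_{d_t}$ be the orthogonal factors in Corollary
\ref{cor:ss} other than the first, and let $t'$ be the number of special
linear factors. Then
\[
\dim\nsH_n=\Cat_{n-1}\Cat_n+(\nu-\eta)(\nu+\eta-1)-2\sum_{i=1}^t(d_i-1)+2t' .
\]
For $n=5,6,7$ this is $2930$, $118982$, $6191366$.
\end{cor}

\begin{proof}
We add the squares of the dimensions of the simple modules. By
\eqref{eq:howe}, the modules $[a,b]$ contribute the dimension of the
$\mathfrak{sl}_2\oplus\mathfrak{sl}_2$-invariants in the $2m$th tensor power
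of $(L(1)\boxtimes L(0))\oplus(L(0)\boxtimes L(1))$. By Vandermonde's identity
this is
\[
\sum_k\tbinom{2m}{2k}\Cat_k\Cat_{m-k}=\Cat_m\Cat_{m+1}.
\]

The remaining simple modules are permuted by twisting with $\sgn$. So they
contribute twice the corresponding sum over their distinct simple
$G^+$-summands. To each factor of $G^+$ after the first attach the number
$w=d^2$ if it is $\SO_d$, and $w=2d^2$ if it is $\SL_d$. These numbers add up
to $\nu-\eta$. The summands involving hooks contribute $\eta(\nu-\eta)$. Those
involving two different factors contribute the product of their two numbers
$w$. Those involving a single factor $\SO_d$ contribute
\[
\Big(\tbinom{d+1}2-1\Big)^2+\tbinom d2^2=\tbinom w2-(d-1),
\]
and those involving a single factor $\SL_d$ contribute
\[
2\tbinom{d+1}2^2+2\tbinom d2^2+(d^2-1)^2=\tbinom w2+1 .
\]
The total is $\eta(\nu-\eta)+\binom{\nu-\eta}2-\sum_i(d_i-1)+t'$. Doubling it
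gives the formula.
\end{proof}

In \cite{BMS,Bl} the algebra is taken over $\Bbbk=\Q(u)$, with $u$ an
indeterminate. We embed $\Bbbk$ in $\C$ by choosing $u$ transcendental, and
write $\nsH_n(\Bbbk)$ for the resulting $\Bbbk$-form of $\nsH_n$.

\begin{prop}\label{prop:split}
Every summand in Theorem \ref{thm:ns} is defined over $\Bbbk$, except possibly
the two eigenspaces attached to a pair of distinct self-conjugate partitions.
The algebra $\nsH_n(\Bbbk)$ is split for $5\le n\le7$, and is not split for
any $n\ge8$.
\end{prop}

\begin{proof}
The Specht modules and their forms are defined over $\Bbbk$. For
$\lambda=\lambda'$, rescale $J$ to a $\Bbbk$-rational operator $J_\lambda$,
with $J_\lambda^2=\theta_\lambda\in\Bbbk^\times$. The summands in (a), (c) and
(d) are cut out by permutations of tensor factors, contractions with the
forms, $J_\lambda$, and the involution
$\theta_\lambda^{-1}J_\lambda\otimes J_\lambda$. This proves the first claim.
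For $5\le n\le7$ there is only one self-conjugate partition, so the algebra is
split.

Let $\lambda\ne\mu$ be self-conjugate. By Theorem \ref{thm:ns}(b), the
endomorphism algebra of $V_\lambda\otimes V_\mu$ over $\nsH_n(\Bbbk)$ is
$\Bbbk[x]/(x^2-\theta_\lambda\theta_\mu)$. It suffices to find a pair for
which $\theta_\lambda\theta_\mu$ is not a square.

Scale $J_\lambda$ so that its matrix in the Specht basis is regular and
nonzero at $u=1$. Its value there is a nonzero homomorphism between simple
$\mathfrak{S}_n$-modules, so $\theta_\lambda(1)\ne0$. Let $g$ be a permutation
whose cycle type is given by the diagonal hook lengths of $\lambda$. The trace
of $J_\lambda(1)g$ is rational, and by \eqref{eq:frob} it equals
$\pm\sqrt{\theta_\lambda(1)\Delta(\lambda)}$. Hence, if
$\theta_\lambda\theta_\mu$ is a square in $\Bbbk$, then
$\Delta(\lambda)\Delta(\mu)$ is a square in $\Q$.

We specify $\lambda$ and $\mu$ by their diagonal hook lengths. For odd
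$n\ge9$, take $(n)$ and $(n-4,3,1)$. For even $n\ge16$, take $(n-1,1)$ and
$(n-9,5,3,1)$. In both cases $\Delta(\lambda)\Delta(\mu)<0$. For
$n=8,10,12,14$, take $(n-1,1)$ and $(n-3,3)$. The products are then $105$,
$189$, $297$, $429$, none of which is a square.
\end{proof}

\begin{rmk}
Under the nonstandard Schur--Weyl duality of \cite{BMS}, the simple polynomial
comodules of degree $n$ of the nonstandard quantum group are the nonzero
multiplicity spaces of $\nsH_n$ in
$(\C^a)^{\otimes n}\otimes(\C^b)^{\otimes n}$. Theorem \ref{thm:ns} therefore
classifies them over $\C$, for all $a$ and $b$. The multiplicity space of a
simple module $Q$ is $\bigoplus L_\lambda\otimes L'_\mu$, summed over the
pairs with $Q\subset V_\lambda\otimes V_\mu$. Here $L_\lambda$ and $L'_\mu$
are the Weyl modules of quantum $\GL_a$ and $\GL_b$, taken to be zero when the
partition has too many rows. Unless $Q$ is one of the $[a,b]$ of Theorem
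\ref{thm:ns}(a), this sum has at most four terms.
\end{rmk}

\begin{thebibliography}{BMS}

\bibitem[ABG]{ABG} B.~Allison, G.~Benkart and Y.~Gao, \emph{Lie algebras
graded by the root systems $BC_r$, $r\ge2$}, Mem. Amer. Math. Soc.
\textbf{158} (2002), no.~751.

\bibitem[BZ]{BZ} A.~A. Baranov and A.~E. Zalesskii, \emph{Plain
representations of Lie algebras}, J. London Math. Soc. (2) \textbf{63} (2001),
571--591.

\bibitem[BH]{BH} Y.~Benoist and P.~de~la Harpe, \emph{Adh\'erence de Zariski
des groupes de Coxeter}, Compos. Math. \textbf{140} (2004), 1357--1366.

\bibitem[BM]{BM} S.~Berman and R.~V. Moody, \emph{Lie algebras graded by
finite root systems and the intersection matrix algebras of Slodowy}, Invent.
Math. \textbf{108} (1992), 323--347.

\bibitem[Bl]{Bl} J.~Blasiak, \emph{Representation theory of the nonstandard
Hecke algebra}, Algebr. Represent. Theory \textbf{18} (2015), 585--612.

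\bibitem[BMS]{BMS} J.~Blasiak, K.~D. Mulmuley and M.~Sohoni, \emph{Geometric
complexity theory IV: nonstandard quantum group for the Kronecker problem},
Mem. Amer. Math. Soc. \textbf{235} (2015), no.~1109.

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer,
1991.

\bibitem[DG]{DG} S.~Doty and A.~Giaquinto, \emph{Schur--Weyl duality for twin
groups}, arXiv preprint, May 2021.

\bibitem[FLW]{FLW} M.~H. Freedman, M.~J. Larsen and Z.~Wang, \emph{The
two-eigenvalue problem and density of Jones representation of braid groups},
Comm. Math. Phys. \textbf{228} (2002), 177--199.

\bibitem[GW]{GW} R.~Goodman and N.~R. Wallach, \emph{Symmetry,
representations, and invariants}, Springer, 2009.

\bibitem[Ho]{Ho} R.~Howe, \emph{Perspectives on invariant theory: Schur
duality, multiplicity-free actions and beyond}, The Schur lectures (1992),
Israel Math. Conf. Proc. \textbf{8} (1995), 1--182.

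\bibitem[JK]{JK} G.~James and A.~Kerber, \emph{The representation theory of
the symmetric group}, Addison-Wesley, 1981.

\bibitem[Ku]{Ku} G.~Kuperberg, \emph{Denseness and Zariski denseness of Jones
braid representations}, Geom. Topol. \textbf{15} (2011), 11--39.

\bibitem[Ma1]{Ma1} I.~Marin, \emph{L'alg\`ebre de Lie des transpositions},
J. Algebra \textbf{310} (2007), 742--774.

\bibitem[Ma2]{Ma2} I.~Marin, \emph{Infinitesimal Hecke algebras IV},
arXiv:1212.1279.

\bibitem[MM]{MM} P.~Martin and V.~Mazorchuk, \emph{On the representation
theory of partial Brauer algebras}, Q. J. Math. \textbf{65} (2014), 225--247.

\bibitem[Mat]{Mat} A.~Mathas, \emph{Iwahori--Hecke algebras and Schur algebras
of the symmetric group}, University Lecture Series 15, Amer. Math. Soc., 1999.

\bibitem[We]{We} H.~Wenzl, \emph{Hecke algebras of type $A_n$ and subfactors},
Invent. Math. \textbf{92} (1988), 349--383.

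\end{thebibliography}

\end{document}
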